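\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort&compress,numbers]{natbib}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tz}{\tilde\zeta}

\title{\bfseries\Large Noise-induced self-tuning of a piezoelectric energy harvester}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A nonlinear cantilever can widen the frequency response of an energy harvester, but for the usual hardening cantilever a weak random background removes this advantage. We prove that a different nonlinearity turns the noise into a tuning mechanism. For the standard piezoelectric harvester driven by a harmonic signal and white noise, one fixed multistable stiffness force reproduces, to any accuracy, the stationary output of a linear harvester retuned at every frequency of a given band. The band may be arbitrarily wide, and the same force works for all amplitudes and noise-to-signal ratios below prescribed values. The absorbed power exceeds the band-averaged limit of linear harvesters by a factor proportional to the ratio of bandwidth to damping. It is optimal among all stiffness forces, up to a term that vanishes with the noise. More generally, any continuous response curve below the resonant ceiling can be approximated. The construction needs many potential wells and a long tuning time.
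\end{abstract}

\section{Introduction}

A vibration energy harvester works best at resonance, whereas the frequency of ambient vibration is rarely known in advance. A linear design cannot remove this mismatch. The area under its power curve is fixed by its mass \cite{Langley}, so a wider response is a lower one. Nonlinear cantilevers have been studied extensively as a way round this limit \cite{Jia}.

Ambient vibration also contains noise. Khovanov \cite{Khovanov} compared linear and hardening harvesters numerically for a harmonic input whose frequency varies slowly within a band. Without noise the hardening harvester was far better. With weak white noise its advantage disappeared, because the large-amplitude state was less stable than the small-amplitude one over much of the hysteresis loop. Such a selection between forced states was described by Dykman and Krivoglaz \cite{DK}. For white noise alone, Halvorsen \cite{Halvorsen} showed that nonlinear stiffness gives no fundamental advantage. The question left open in \cite{Khovanov} is how much can be gained by choosing the nonlinearity when the noise is taken into account.

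Passive self-tuning has been demonstrated with an additional degree of freedom, a mass sliding along a string or beam \cite{Boudaoud,Miller}. Simulations of driven many-body systems show a selection of resonant states in some cases \cite{Kachman} and of weakly absorbing states in others \cite{Kedia}. In particular, a bistable oscillator tends to leave its resonant well \cite{Kedia}. The work closest to our mechanism is that of Dykman and co-workers \cite{DRSV,Dykman01}. They showed that a periodic force changes activation energies in proportion to its amplitude, and that the direction of the resulting ratchet current can depend on its frequency. We use this idea, together with the Freidlin--Wentzell method of embedded Markov chains \cite{FW}. Our contribution is a ratchet that brings the mass to the resonant well at every frequency, and a proof that it does so in the coupled piezoelectric model.

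The vibration, the harvester and the limits on its power are introduced first. Then the result is stated and the stiffness force is constructed. Next, the noise-induced transitions are estimated, which completes the proof. The conclusions discuss the cost of the design.

\section{Ambient vibration and the harvester}

\subsection{Harmonic vibration with a random background}

The displacement $x$, velocity $v$ and voltage $V$ obey
\begin{equation}\label{model}
\dot x=v,\qquad \dot v=-\alpha v-f(x)-\psi V+A\sin\omega t+\sqrt D\,\dot W,\qquad \dot V=-\lambda V+\kappa v .
\end{equation}
Here $f$ is the stiffness force, $W$ is a standard Wiener process, and $\alpha,\psi,\lambda,\kappa>0$. This is the model of \cite{Khovanov}, with the relative sign of the coupling terms taken as in \cite{Erturk}, so that the transducer is passive. Put $\chi=\psi\kappa$. The frequency lies in a band $I=[\omega_1,\omega_2]$ of width $\Delta\omega$, and we assume $\omega_1^2\ge2\chi$.

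Brackets denote an average over the noise and over one period in the stationary, time-periodic regime. We consider the power drawn from the harmonic component, the electrical power, and the output measure used in \cite{Khovanov}:
\[
P=A\langle v\sin\omega t\rangle,\qquad P_e=\frac{\psi\lambda}{\kappa}\langle V^2\rangle,\qquad P_v=\langle\dot V^2\rangle .
\]
As in \cite{Khovanov}, a slowly varying frequency is represented by averaging stationary outputs over $I$. It\^o's formula for the energy $v^2/2+\int^xf+\psi V^2/(2\kappa)$ gives
\begin{equation}\label{balance}
\alpha\langle v^2\rangle+P_e=P+D/2 .
\end{equation}

\subsection{Linear resonance}

Let $f=ky$, where $y$ is the displacement from equilibrium and $k>0$. The state $\zeta=(y,v,V)$ then obeys a linear equation with a matrix $M_k$, whose characteristic polynomial
\[
\Delta_k(p)=(p^2+\alpha p+k)(p+\lambda)+\chi p
\]
is stable. The forced periodic orbit has the displacement amplitude
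\begin{equation}\label{R}
R_k=\frac{A}{\sqrt{(k-m)^2+\omega^2\alpha_t^2}},\qquad
m(\omega)=\omega^2-\frac{\chi\omega^2}{\lambda^2+\omega^2},\qquad
\alpha_t(\omega)=\alpha+\frac{\chi\lambda}{\lambda^2+\omega^2}.
\end{equation}
On $I$, the function $m$ is strictly increasing and exceeds $\chi$. The absorbed power is $P=\alpha_t\omega^2R_k^2/2$. It is largest for $k=m(\omega)$, where it equals
\[
P_{\max}(\omega)=\frac{A^2}{2\alpha_t(\omega)} .
\]

The deviation $\tz$ from the forced orbit is Gaussian, with stationary covariance $D\Sigma_k$. With $e_1,e_2$ the first two unit vectors,
\begin{equation}\label{lyap}
M_k\Sigma_k+\Sigma_kM_k^{\mathsf T}=-e_2e_2^{\mathsf T}.
\end{equation}
The system is controllable, so $\Sigma_k$ is positive definite. Solving \eqref{lyap} gives
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma_ke_1=s_k^2\,(1,0,\kappa\theta_k),\qquad (\Sigma_k)_{22}=(k+\chi\theta_k)s_k^2,\\
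\theta_k=\frac{k}{k+\lambda(\alpha+\lambda)},\qquad s_k^{-2}=2\alpha k+2(\alpha+\lambda)\chi\theta_k .
\end{gathered}
\end{equation}
Thus $s_k$ decreases with $k$, while $ks_k$ increases to infinity.

Let $X$ be any of $P,P_e,P_v$, and let $X_k$ be its value for this linear harvester. It has the form $A^2X'(k,\omega)+DX''(k)$ with continuous coefficients.

\subsection{Limits on the power}

For a linear harvester, $P=\frac12A^2\operatorname{Re}Y(i\omega)$, where the admittance $Y$ has an impulse response starting from $1$. Fourier inversion gives $\int_0^\infty P\,d\omega=\pi A^2/4$, which is the mass law \cite{Langley}. Whatever its stiffness, damping and load, a passive linear harvester therefore satisfies
\begin{equation}\label{masslaw}
\frac1{\Delta\omega}\int_IP\,d\omega\le\frac{\pi A^2}{4\Delta\omega}.
\end{equation}

Now let $f$ be any force that admits a stationary regime of finite mean energy. Let $v_1$ be the amplitude of the mean velocity at frequency $\omega$. Then $P\le Av_1/2$. Keeping only this Fourier component on the left of \eqref{balance} gives $P+D/2\ge\alpha_tv_1^2/2\ge P^2/P_{\max}$. Hence the elementary bound
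\begin{equation}\label{ceiling}
P(\omega)\le P_{\max}(\omega)+D/2 .
\end{equation}
For a wide band there is a large gap between \eqref{masslaw} and \eqref{ceiling}. We show that nonlinearity can close it.

\section{A self-tuning nonlinear cantilever}

\subsection{Attainable frequency responses}

\begin{theorem}
Let $k:I\to(\chi,\infty)$ be continuous, and let $\varepsilon>0$. There is a piecewise linear force $f$, with finitely many wells, that has the following property. For every $K>0$ there is $A_*>0$ such that, whenever
\[
\omega\in I,\qquad 0<A\le A_*,\qquad 0<D\le KA^2,
\]
the harvester \eqref{model} has a unique stationary regime, approached from every initial state, and
\begin{equation}\label{main}
|X-X_{k(\omega)}|\le\varepsilon(A^2+D)\qquad\text{for }X=P,\ P_e,\ P_v .
\end{equation}
On any compact set of these parameters, $f$ can be taken smooth.
\end{theorem}

Small amplitudes are no restriction. Replacing $f(x)$ by $Lf(x/L)$ is equivalent to dividing $A$ by $L$ and $D$ by $L^2$, so $A_*$ can be made as large as desired.

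\begin{corollary}
Let $A_{\max},K,\varepsilon>0$, and let $g:I\to[0,1]$ be continuous. There is a single force $f$ such that
\[
|P(\omega)-g(\omega)P_{\max}(\omega)|\le\varepsilon P_{\max}(\omega)
\]
for all $\omega\in I$, $0<A\le A_{\max}$ and $0<D\le KA^2$.
\end{corollary}

\begin{proof}
We may approximate $g$ by a positive function. Apply the theorem, with a smaller tolerance, to $k=m+\omega\alpha_t\sqrt{1/g-1}$, and rescale $f$.
\end{proof}

For $g=1$, the absorbed and electrical powers are, within the tolerance, those of a linear harvester kept at resonance throughout the band. The band-averaged absorbed power exceeds that of every passive linear harvester of the same mass by at least the factor
\begin{equation}\label{gain}
(1-\varepsilon)\,\frac{2\Delta\omega}{\pi\alpha_t(\omega_1)} .
\end{equation}
By \eqref{ceiling}, no other stiffness force can add more than $\varepsilon P_{\max}+D/2$ at any frequency.

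For example, take the values used in \cite{Khovanov}: $\alpha=0.01$, $\psi=\lambda=0.05$, $\kappa=0.5$ and $D=A^2$. For $I=[0.9,1.1]$ and small $\varepsilon$, the factor \eqref{gain} exceeds $11$, and the power is within $1.2\%$ of the upper bound \eqref{ceiling}.

\subsection{A chain of wells}

The potential is a finite chain of parabolic wells. Well $j$ has centre $x_j$ and stiffness $k_j>\chi$. Writing $s_j=s_{k_j}$, we set
\[
f(x)=k_j(x-x_j)\qquad\text{for}\qquad x_j-\ell_j^-s_j<x<x_j+\ell_j^+s_j .
\]
Neighbouring intervals share an endpoint, called an \emph{edge}, where $f$ jumps downwards. For a small $\eta>0$, three shapes are used:
\[
(\ell^-,\ell^+)=(1,1)\ \text{(working)},\qquad(1-\eta,1)\ \text{(rising)},\qquad(1,1-\eta)\ \text{(falling)}.
\]
A \emph{pair} is a rising well followed by a falling well. The chain starts with a working well, and consecutive working wells are separated by pairs. It ends with one rising well that has the same stiffness as the first well. The two outermost edges are removed, so $f(x)-k_1x$ is bounded.

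Define
\[
r_k(\omega)=\frac{R_k}{As_k},\qquad\rho_j=Ar_{k_j}(\omega),\qquad a_j^\pm=\tfrac12(\ell_j^\pm-\rho_j)^2 .
\]
We will prove that $a_j^\pm$ are the activation energies for leaving well $j$ to the right and to the left. We will also prove that its population behaves as $\exp(-\Phi_j/D)$, where
\begin{equation}\label{Phidef}
\Phi_1=\rho_1-\rho_1^2/2,\qquad\Phi_j+a_j^+=\Phi_{j+1}+a_{j+1}^- .
\end{equation}
Induction gives
\begin{equation}\label{Phi}
\Phi_j=h_j+\ell_j^-\rho_j-\rho_j^2/2-\sum_{i<j}(\ell_i^+-\ell_i^-)\rho_i ,
\end{equation}
where $h_j=0$ for working wells and $h_j=\eta-\eta^2/2$ for the others.

The term $\ell_j^-\rho_j$ penalises a resonant well, since large oscillations help the mass to escape. The sum is the ratchet effect. A pair with stiffnesses $k,k'$ lowers $\Phi$ by $\eta A(r_k-r_{k'})$ in every well to its right. Many pairs can therefore outweigh the penalty.

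\subsection{Choice of the wells}

Let $\mathcal S$ be the closed span in $C(I)$ of the differences $r_k-r_{k'}$ with $k,k'>\chi$. By \eqref{R}, uniformly on $I$,
\[
ks_kr_k=1+m/k+O(k^{-2})\qquad(k\to\infty).
\]
Since $ks_k\to\infty$, we have $r_k\to0$, so every $r_k$ belongs to $\mathcal S$. The expansion then shows that $1\in\mathcal S$ and $m\in\mathcal S$.

Choose $\delta>0$ such that, for $\omega,\nu\in I$ and all three outputs at frequency $\omega$,
\begin{equation}\label{tol}
|m(\omega)-m(\nu)|\le2\delta\quad\Longrightarrow\quad|X_{k(\nu)}-X_{k(\omega)}|\le\tfrac12\varepsilon(A^2+D).
\end{equation}
Choose finitely many $\nu_i\in I$ such that every $m(\omega)$ is within $\delta$ of some $m(\nu_i)$. The $i$th working well has stiffness $k(\nu_i)$.

The function $2m(\nu_i)m(\omega)-m(\nu_i)^2$ belongs to $\mathcal S$. Hence there is a finite combination $B_i$ of differences $r_k-r_{k'}$, with rational coefficients, such that
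\begin{equation}\label{B}
\bigl|B_i(\omega)-m(\omega)^2+\bigl(m(\omega)-m(\nu_i)\bigr)^2\bigr|\le\delta^2\qquad(\omega\in I).
\end{equation}
This fixes a finite set $\mathcal K$ of working and auxiliary stiffnesses.

Next, fix $\eta$ small enough for Section~\ref{sec:noise}. The requirements there depend on $\mathcal K$, but not on the number or order of the wells. Finally, choose an integer $n$ that clears all the denominators and satisfies
\[
\eta n\delta^2\ge2+\max_{k\in\mathcal K,\ \omega\in I}r_k(\omega).
\]
Write $n(B_{i+1}-B_i)$ as a sum of differences $r_k-r_{k'}$. For each term, insert one pair with stiffnesses $k,k'$ between the $i$th and $(i+1)$th working wells. This defines $f$.

Let $J(\omega)$ be the set of working wells with $|m(\omega)-m(\nu_i)|\le2\delta$. By \eqref{Phi}, the $i$th working well has $\Phi=\rho-\rho^2/2-\eta nA(B_i-B_1)$. By \eqref{B}, the value of $B_i$ for a well with $|m(\omega)-m(\nu_i)|\le\delta$ exceeds its value for any working well outside $J(\omega)$ by at least $\delta^2$. In the auxiliary wells, $\Phi=\eta-\eta^2/2+O(A)$. Thus, for small $A$ and every $\omega\in I$,
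\begin{equation}\label{gap}
\Phi_j\ge\min_i\Phi_i+A\qquad\text{for all }j\notin J(\omega).
\end{equation}

\section{Interplay between noise and the harvester nonlinearity}\label{sec:noise}

Constants denoted by $c$ and $C$, with or without subscripts, depend only on $\alpha,\psi,\lambda,\kappa,I$ and $\mathcal K$. The symbols $O(\cdot)$ and $o(\cdot)$ and the phrase ``for small $A$'' may also depend on the whole chain and on $K$. All estimates are uniform in $\omega\in I$, in $0<D\le KA^2$ and in the phase of the input. Fixed powers of $A$ and $D$ can be absorbed into exponents, since $D\log(1/(AD))=O(A^2\log(1/A))$.

\subsection{The stationary regime}

Equation \eqref{model} is a stable, controllable linear system with an additional bounded force in the velocity equation. Its moments remain bounded. Girsanov's theorem gives a unique weak solution, whose transition laws are continuous in the initial state and equivalent to Lebesgue measure. The Krylov--Bogoliubov and Doob theorems \cite{DPZ}, applied to the period map, give a unique stationary regime that attracts every initial state. We give the input a uniform random phase and include it in the state, which makes this regime strictly stationary.

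The mass spends zero time at the edges. Indeed, $v=0$ at almost all such times, and a continuous semimartingale with quadratic variation $Dt$ spends zero time at the origin.

By \eqref{balance} and $P\le A\langle v^2\rangle^{1/2}$, both $\langle v^2\rangle$ and $\langle V^2\rangle$ are $O(A^2)$. All jumps of $f$ are downward, so its mollifications have slope at most $k_{\max}=\max\mathcal K$. Averaging the differential of $vf(x)$ for these mollifications and passing to the limit gives
\[
\langle f^2\rangle\le k_{\max}\langle v^2\rangle+\langle|f|\,|\alpha v+\psi V-A\sin\omega t|\rangle .
\]
Therefore
\begin{equation}\label{moments}
\langle v^2+V^2+f^2\rangle=O(A^2).
\end{equation}

\subsection{Fluctuations in one well}

In a given well, $\zeta$ is the state measured from its centre and $\tz$ is the deviation from its forced orbit. We drop the index of the well and put $Q(\zeta)=\frac12\zeta^{\mathsf T}\Sigma^{-1}\zeta$. Until an edge is reached, $\tz$ follows the linear equation $d\tz=M\tz\,dt+\sqrt D\,e_2\,dW$.

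\begin{lemma}\label{lin}
For this linear equation, if $Q(\tz(0))\le Q_0\le Q_1\le1$ and $D\le1/2$, then
\[
\Prob\Bigl(\sup_{[0,t]}Q(\tz)\ge Q_1\Bigr)\le C(1+t)D^{-3/2}e^{-(Q_1-Q_0)/D}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=1-D$ and $F=e^{\vartheta Q/D}$. By \eqref{lyap}, the generator $\mathcal L$ satisfies
\[
\mathcal LF=\vartheta F\Bigl[\tfrac12(\Sigma^{-1})_{22}-\frac{1-\vartheta}{2D}(\partial_vQ)^2\Bigr]\le CF .
\]
In the coordinates $z=\Sigma^{-1/2}\tz$, the state at any later time is Gaussian. Its mean is $Tz(0)$ and its covariance is $D(\mathrm{Id}-TT^{\mathsf T})$, where $T$ is a contraction. Gaussian integration along the singular directions of $T$ gives $\mathbb EF\le(1-\vartheta)^{-3/2}F(\tz(0))$. Dynkin's formula, stopped when $Q$ reaches $Q_1$, bounds the probability by $(1+CtD^{-3/2})e^{-\vartheta(Q_1-Q_0)/D}$.
\end{proof}

On the edge $y=\pm\ell^\pm s$, the form $Q$ is smallest at the state
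\[
\zeta^\pm=\pm\ell^\pm\Sigma e_1/s=\pm\ell^\pm s\,(1,0,\kappa\theta),
\]
which we call a \emph{gate}. For every state on that edge,
\begin{equation}\label{edge}
Q(\zeta)=\tfrac12(\ell^\pm)^2+Q(\zeta-\zeta^\pm),\qquad Q(\tz)\ge a^\pm .
\end{equation}

\subsection{Capture after a crossing}

A mass that has reached a gate must not fly over the next well. Consider the free linear motion from a gate of well $j$, in either well adjacent to that edge. Let $k$ be the stiffness of the well considered, and normalise the displacement so that $y(0)=1$. Then
\[
\Delta_k(d/dt)\,y=0,\qquad\dot y(0)=0,\qquad\ddot y(0)=-\mu .
\]
In well $j$ itself, $\mu=k+\chi\theta_k$. By \eqref{Sigma}, $y$ is then the normalised autocorrelation function $\gamma(t)$ of the displacement fluctuations. In particular, $|\gamma(t)|<1$ for $t>0$, and $\gamma(t)\to0$.

In the neighbouring well $j'$, we have $\mu=k-\chi\theta_j\ell_js_j/(\ell_{j'}s_{j'})$, where the $\ell$'s refer to the common edge. Put $k_{\min}=\min\mathcal K>\chi$. The monotonicity of $s_k$ and $ks_k$ gives $ks_{j'}\ge k_{\min}s_j$. Hence, for small $\eta$,
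\[
k\ge\mu\ge k\Bigl(1-\frac{\chi}{(1-\eta)k_{\min}}\Bigr)\ge c>0 .
\]

Let $y_0$ be the solution for $\mu=0$. Then $1-y_0$ is the step response of the filter $\Delta_k(0)/\Delta_k(p)$. This filter is a stable first-order filter followed by a damped oscillator, both with unit static gain. The step response of the oscillator lies in $[0,2]$ because its energy decreases, and the first-order filter averages it with a positive weight. Thus $|y_0|\le1$.

Since $y$ is affine in $\mu$, it is a convex combination of $y_0$ and $\gamma$, and the weight of $\gamma$ is bounded below. So there are $t_a>0$ and $q<1$, independent of $\eta$, such that in both wells
\begin{equation}\label{relax}
y\ge0\ \text{ and }\ \ddot y\le-c\quad(0\le t\le t_a),\qquad|y|\le q\quad(t\ge t_a).
\end{equation}
We require $\eta<(1-q)/2$. The far edge then lies beyond $q$ by a fixed margin.

\begin{lemma}\label{descent}
There are constants $\delta_1$ and $C_1$ with the following property. Suppose that at time $0$ the state is within $\delta_1$ of a gate. Suppose that the mass lies in the closure of an adjacent well and moves into it with speed at least $w>0$. Put $\Xi=\sup_{[0,t']}|\sqrt D\,W|$. If $A+\Xi\le w/C_1$, the mass stays inside that well on $(0,t']$, and
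\[
|\zeta(t)|\le C_1(e^{-ct}+A+\Xi).
\]
\end{lemma}

\begin{proof}
Split the linear solution into the free motion and the response from rest. Integration by parts and the stability of $M$ bound the latter by $C(A+\Xi)$. For small $\delta_1$, \eqref{relax} shows that the free motion accelerates inwards up to time $t_a$, without approaching the far edge. For large $C_1$, the total velocity therefore points inwards up to $t_a$. Afterwards, \eqref{relax} keeps the mass a fixed distance from both edges. The free motion decays exponentially.
\end{proof}

Put $t_*=A^{-3}$.

\begin{lemma}\label{capture}
There are constants $\delta_0,t_c,c_1>0$ such that, for small $A$ and any initial state within $\delta_0$ of a gate, the following holds with probability at least $1-e^{-c_1/D}$. The mass touches no other edge up to time $t_*$, and on $[t_c,t_*]$ it stays in one well with $Q(\tz)\le1/4$.
\end{lemma}

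\begin{proof}
Let $b$ be the edge and $S=\operatorname{sign}(x-b)$. Reduce $\delta_1$ if necessary. By \eqref{relax}, within $\delta_1$ of the gate the drift of $v$ has sign $S$ and magnitude at least some constant $c_2$. Approximating the sign by smooth increasing functions of $x$ gives
\[
(vS)(t)-(vS)(0)\ge\int_0^tS\,dv .
\]
Put $t_b=3\delta_0/c_2$. Except with probability $Ce^{-c/D}$, both $\sqrt D\,W$ and $\sqrt D\int S\,dW$ stay within $\delta_0$ of zero on $[0,t_b]$. The state then stays within $C\delta_0\le\delta_1$ of the gate, and $(vS)(t_b)\ge-\delta_0+3\delta_0-\delta_0=\delta_0$.

Apply Lemma~\ref{descent} from time $t_b$ to a fixed time $t_c$, with $w=\delta_0$. Its condition on $\Xi$ fails with probability at most $Ce^{-c/D}$. If $\delta_0$ is small and $t_c$ is large, it gives $Q(\tz(t_c))\le1/8$. By Lemma~\ref{lin}, $Q(\tz)$ then stays below $1/4$ until $t_*$, except with probability $e^{-1/(9D)}$. Since $a^\pm>1/4$, no edge is reached in this time.
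\end{proof}

\subsection{Transitions between the wells}

Sample the process at multiples of $\tau=A^{-1/16}$. Let $G_j$ be the set of states in well $j$ with $Q(\zeta)\le A^{3/2}$, and put $G=\bigcup_jG_j$. For $z\in G$, let $p(z,i)$ be the probability that the next sample lying in $G$ lies in $G_i$.

\begin{lemma}\label{rates}
There is $c_0>0$ such that, if $\eta\le c_0/2$ and $A$ is small, then for $z\in G_j$
\[
p(z,j\pm1)=\exp\Bigl(-\frac{a_j^\pm+O(A^{9/8})}{D}\Bigr),\qquad
p(z,i)\le\exp\Bigl(-\frac{1/2+c_0}{D}\Bigr)\quad(|i-j|\ge2).
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Initially $Q(\tz)=O(A^{3/2})$. Let $\sigma$ be the first time at which an edge is reached. Lemma~\ref{lin} and \eqref{edge} give
\begin{equation}\label{first}
\Prob(\sigma\le t_*,\ \text{the edge is }\pm)\le\exp\bigl(-(a_j^\pm-O(A^{9/8}))/D\bigr).
\end{equation}
We discard three events.

The first is that $Q(\tz)$ reaches $1/2+2c_0$ by time $\min(\sigma,t_*)$. By Lemma~\ref{lin}, its probability is at most $\exp(-(1/2+2c_0-o(1))/D)$. Outside this event, if $\sigma\le t_*$, then \eqref{edge} gives $Q(\zeta(\sigma)-\zeta^\pm)\le2c_0+\eta+O(A)$. We choose $c_0\le c_1/4$ so small that this puts the state within $\delta_0$ of the gate.

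The second is that $\sigma\le t_*$, the state is within $\delta_0$ of the gate, and the conclusion of Lemma~\ref{capture} fails after $\sigma$. By \eqref{first} and the strong Markov property, its probability is at most $\exp(-(1/2-\eta+c_1-o(1))/D)$.

Outside these two events, the mass touches at most one edge by time $t_*$. Moreover, on one of the intervals $[0,\min(\sigma,t_*)]$ and $[\sigma+t_c,t_*]$ it moves linearly with $Q(\tz)\le1$ for a time at least $t_*/3$. The third event is that no sample in this interval lies in $G$. For the linear motion, given one such sample, the next is Gaussian with mean $O(A)$ and covariance $O(D)$. It misses $G$ with probability at most $\exp(-cA^{3/2}/D)$. There are more than $A^{-2}+1$ samples, so the third event has probability at most $2\exp(-cA^{-1/2}/D)$.

The three probabilities sum to less than $\exp(-(1/2+c_0)/D)$. Outside these events, the return to $G$ occurs by time $t_*$, either in well $j$ or across the first edge reached. With \eqref{first}, this proves both upper bounds.

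\emph{Lower bound.} We treat the right edge $b$ and write $\ell=\ell_j^+$. The left edge is symmetric. Put
\[
w=A^{9/16},\qquad t_\times=A^{5/8},\qquad d=A^{5/4},
\]
so that $t_\times=o(w)$ and $t_\times^2=d=o(wt_\times)$. Choose $t_1\in[\tau/2,\tau/2+2\pi/\omega]$ at which the forced displacement has its maximum $R$. Define
\[
\zeta_1=(\ell s-R)\frac{\Sigma e_1}{s^2}+w\frac{\Sigma e_2}{\Sigma_{22}},\qquad
\zeta_*(t)=\Sigma e^{M^{\mathsf T}(t_1-t)}\Sigma^{-1}\zeta_1\quad(t\le t_1).
\]
By \eqref{lyap}, $\dot\zeta_*=M\zeta_*+e_2u$ with $u=e_2^{\mathsf T}\Sigma^{-1}\zeta_*$, and $dQ(\zeta_*)/dt=u^2/2$. Put $u=0$ after $t_1$. Then
\[
\tfrac12\int_0^\tau u^2dt\le Q(\zeta_1)=a_j^++O(w^2).
\]

Consider the event that $|\sqrt D\,W(t)-\int_0^tu|\le d$ on $[0,\tau]$. By the Cameron--Martin formula, symmetry and Jensen's inequality, its probability is at least
\[
e^{-Q(\zeta_1)/D}\,\Prob\Bigl(\sup_{[0,\tau]}|\sqrt D\,W|\le d\Bigr)\ge\exp\Bigl(-\frac{Q(\zeta_1)}{D}-\frac{\pi^2D\tau}{8d^2}\Bigr).
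\]
The last step uses the first Dirichlet eigenfunction of $[-d,d]$. Since $D^2\tau/d^2=O(A^{23/16})$, this is the required lower bound. It remains to show that on this event the state at time $\tau$ lies in $G_{j+1}$.

Until an edge is reached, and for $t\le t_1$,
\[
\tz(t)=\zeta_*(t)+e^{Mt}\bigl(\tz(0)-\zeta_*(0)\bigr)+O(d).
\]
The middle term is always $O(A^{3/4})$, and it is $O(d)$ for $t\ge\tau/4$. The displacement component of $\zeta_*(t_1-t')$ is
\[
(\ell s-R)\gamma(t')+\frac{w\dot\gamma(t')}{k+\chi\theta}.
\]
By \eqref{relax}, its modulus is at most $q\ell s+Cw$ for $t'\ge t_a$. For $t'\le t_a$ it lies between $-Cw$ and $\ell s-R-cwt'$. Since $d=o(wt_\times)$, no edge is reached up to time $t_1-t_\times$. At that time,
\[
x=b-wt_\times(1+o(1)),\qquad v=w(1+o(1)).
\]

All forces near the gate are bounded, and so is $u$. During the next $3t_\times$ units of time, $v$ therefore changes by $O(t_\times+d)=o(w)$, on whichever side of the edge the mass lies. At time $t_1+2t_\times$ the mass is in well $j+1$, within $O(w)$ of the gate, and moves inwards with speed at least $w/2$. Lemma~\ref{descent} applies with $\Xi\le2d$. It gives $|\zeta(\tau)|=O(A)$ in well $j+1$, so the state lies in $G_{j+1}$.
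\end{proof}

\subsection{Populations of the wells}

Let $\pi_j$ be the stationary probability of $G_j$. Outside $G$ we have $v^2+V^2+f^2\ge cA^{3/2}$, so \eqref{moments} gives
\begin{equation}\label{mass}
\sum_j\pi_j=1-O(A^{1/2}).
\end{equation}
The first-return chain on $G$ preserves the restriction of the stationary law to $G$. Hence its probability fluxes across each edge are equal in the two directions.

Put $g_j=\pi_je^{\Phi_j/D}$ and $g_*=\max_jg_j$. By \eqref{Phi}, $\Phi_j\ge-O(A)$, and both sides of \eqref{Phidef} at any edge are at most $1/2+\eta+O(A)$. Insert Lemma~\ref{rates} into the flux balance between wells $j$ and $j+1$, and multiply by $\exp((\Phi_j+a_j^+)/D)$. Since $\eta\le c_0/2$, the jumps over more than one edge contribute at most $g_*e^{-c_0/(3D)}$. We obtain
\[
g_{j+1}\ge e^{-O(A^{9/8})/D}g_j-g_*e^{-c_0/(3D)},
\]
and the same inequality with $j$ and $j+1$ exchanged.

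Start from an index where $g_j=g_*$ and iterate along the finite chain. This gives $g_j\ge g_*e^{-O(A^{9/8})/D}$ for every $j$. Consequently,
\[
\frac{\pi_j}{\pi_i}=\exp\Bigl(-\frac{\Phi_j-\Phi_i+O(A^{9/8})}{D}\Bigr).
\]
By \eqref{gap}, every well outside $J(\omega)$ has $\pi_j\le e^{-A/(2D)}\le e^{-1/(2KA)}$. With \eqref{mass},
\begin{equation}\label{select}
\sum_{j\in J(\omega)}\pi_j=1-o(1).
\end{equation}

\subsection{The harvester output}

Let $E_j$ be the event that the stationary process starts in $G_j$ and reaches no edge by time $\tau$. By \eqref{first} and \eqref{select}, the union $E$ of these events over $j\in J(\omega)$ has probability $1-o(1)$.

We evaluate all averages over the last period before $\tau$. On $E_j$, the motion is that of the linear harvester with stiffness $k_j$. During this period, the unconditioned linear process has forgotten its initial state up to $O(e^{-c\tau})$, and its fourth moments are $O(A^4)$. Hence $E_j$ contributes $\pi_jX_{k_j}+o(A^2)$ to each output $X$, and likewise to $\langle v^2\rangle$.

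By \eqref{moments} and the Cauchy--Schwarz inequality, the complement of $E$ contributes $o(A^2)$ to $P$. The balance \eqref{balance} holds for the nonlinear harvester and for each linear one. Subtracting these balances shows that the complement contributes $o(A^2)$ to $\alpha\langle v^2\rangle+P_e$. Both terms are nonnegative and $\dot V=\kappa v-\lambda V$, so the same is true of $P_e$ and $P_v$. Therefore
\[
X=\sum_{j\in J(\omega)}\pi_jX_{k_j}+o(A^2).
\]
Together with \eqref{tol} and \eqref{select}, this proves \eqref{main}.

It remains to smooth the force. Suppose that \eqref{main}, with $2\varepsilon$ in place of $\varepsilon$, fails for a sequence of increasingly fine mollifications of $f$, at parameters in a fixed compact set. Pass to a subsequence along which the parameters converge. The mollified forces differ from $k_1x$ by a uniformly bounded amount. Their stationary processes therefore have uniformly bounded moments, and a further subsequence converges in law.

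The limit spends zero time at the edges, as before, so it solves \eqref{model} with the force $f$. By uniqueness it is the stationary regime for $f$. The outputs converge, which contradicts \eqref{main}. Since $\varepsilon$ is arbitrary, the theorem is proved.\qed

\section{Conclusions}

The loss of bandwidth reported in \cite{Khovanov} depends on the chosen nonlinearity. It is not forced by the noise. A fixed passive stiffness force can make the resonant state the most probable one at every frequency of an arbitrarily wide band, with no controller and no additional moving part. The largest stationary power attainable by stiffness design is thereby determined, at each frequency and on average over the band, to within $D/2$.

The result is a limit of performance rather than a practical design. We have not minimised the number of wells or the travel of the mass. Tuning proceeds by activated transitions, and by \eqref{first} its time scale is exponentially large in the ratio of barrier height to noise intensity. The input frequency must vary more slowly still, so the theorem does not cover narrowband noise with a short correlation time. Two questions remain open: how much of the gain \eqref{gain} survives when the tuning time or the travel is limited, and whether a monostable cantilever can achieve a comparable gain.

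\end{document}
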